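\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\HL}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of scattering for 3D critical NLS]{A short proof of global well-posedness and scattering for the defocusing quintic Schr\"odinger equation in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Colliander, Keel, Staffilani, Takaoka and Tao that finite energy solutions of the defocusing quintic Schr\"odinger equation in $\R^{1+3}$ are global, scatter, and have $L^{10}_{t,x}$ norm bounded in terms of the energy. Earlier proofs apply the interaction Morawetz identity to the high frequencies of a minimal counterexample. We apply it to the solution itself, with an exponentially decaying weight. The one resulting error term is controlled by the Morrey quantity $m(t)=\sup_{x,R}R^{-1}\int_{B(x,R)}|u(t)|^2$. The identity then shows that $m$ is integrable in time, whereas local conservation of mass forces $m(t)\gtrsim(1+|t|)^{-1}$. No frequency-localized Morawetz inequality, long-time Strichartz estimate, or separate analysis of frequency cascades is needed. The construction of the minimal counterexample is included.
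\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The equation and the main result}

This paper concerns the initial value problem
\begin{equation}\label{nls}
iu_t+\Delta u=F(u):=|u|^4u,\qquad u(0)=u_0,
\end{equation}
for a complex-valued function $u$ on $\R\times\R^3$. The flow conserves the energy
\[
E(u):=\int_{\R^3}\tfrac12|\nabla u(t,x)|^2+\tfrac16|u(t,x)|^6\,dx.
\]
Both the equation and the energy are unchanged by the symmetries
\begin{equation}\label{sym}
u(t,x)\mapsto\mu^{1/2}u(\mu^2t,x_0+\mu x),\qquad\mu>0,\quad x_0\in\R^3,
\end{equation}
so the problem is energy-critical.

Cazenave and Weissler \cite{CW} constructed local solutions for all data of finite energy, and global solutions when the energy is small. Large radial data were treated by Bourgain \cite{B}; see also Grillakis \cite{G}. The general case is the following theorem of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}, of which we give a new proof.

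\begin{theorem}\label{main}
For every $u_0\in\dot H^1(\R^3)$ there is a unique global solution $u\in C^0_t\dot H^1_x\cap L^{10}_{t,x}$ of \eqref{nls}. It satisfies
\[
\int_\R\int_{\R^3}|u(t,x)|^{10}\,dx\,dt\le C(E(u_0)),
\]
with a finite constant determined by the energy alone. Uniqueness holds even in $C^0_t\dot H^1_x$, and there are $u_\pm\in\dot H^1$ with $\|u(t)-e^{it\Delta}u_\pm\|_{\dot H^1}\to0$ as $t\to\pm\infty$.
\end{theorem}

The known proofs study a counterexample of minimal energy. At each time such a solution is concentrated near a single point, at a single length scale $\lambda(t)$. It is excluded by means of the interaction Morawetz identity of \cite{CKSTT0}. The obstacle is that the Morawetz functional involves the mass $\int|u|^2$, which the energy does not control.

In \cite{CKSTT} the identity is therefore applied to a high-frequency part $P_{>N}u$, and is truncated in space as well. The frequency projection produces many error terms, which are estimated in a bootstrap together with the main term. A second argument, based on a frequency-localized mass law, prevents the energy from escaping to high frequencies. Killip and Vi\c san \cite{KV} gave a shorter, modular proof. It uses the compactness method of Keraani \cite{K2} and Kenig--Merle \cite{KM}, and a long-time Strichartz estimate in the manner of Dodson \cite{D1}. It retains the frequency-localized Morawetz inequality and a separate treatment of cascades. Recently Su and Zhao \cite{SZ} settled the focusing problem below the ground state. Another proof is due to Chung and Han \cite{CH}, and Liu and Xu \cite{LX} adapted the method of \cite{SZ} to defocusing intercritical equations. These works also apply the identity to $P_{>N}u$ and estimate the errors caused by the projection.

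Here we use no projection in the identity. The argument is organized around the quantity
\begin{equation}\label{m-def}
m(t):=\sup_{x\in\R^3,\ R>0}\ \frac1R\int_{B(x,R)}|u(t,y)|^2\,dy,
\end{equation}
which is the square of a Morrey norm and scales like a length. For a minimal counterexample with $\lambda(t)\le1$ we prove three facts.
\begin{enumerate}
\item On average in time, $m(t)\lesssim\lambda(t)$. This comes from Duhamel's formula.
\item $\int_\R\lambda(t)\,dt<\infty$. This comes from the interaction Morawetz identity for $u$ itself, with the vector field $\frac x{|x|}e^{-|x|/R}$. There is one error term. Up to a small multiple of $m(t)$, it is bounded by the derivative of the main term with respect to $\log R$.
\item $m(t)\gtrsim(1+|t|)^{-1}$. This holds for every nonzero global solution, because some of the mass in the unit ball at time $0$ is still within distance $O(1+|t|)$ at time $t$.
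\end{enumerate}
The first two facts make $m$ integrable, which the third forbids. We never need to know whether the mass of $u$ is finite, and we make no case distinction according to the behaviour of $\lambda(t)$ at infinity.

Most of the individual tools have appeared before. The use of two Duhamel formulae to bound the mass in a ball is from \cite[\S14]{CKSTT}. Its form with a Gaussian and the maximal function is from \cite[\S3]{KV}. Our $L^5_x$ bound (Proposition \ref{five}) is a weak form of the $L^4_x$ bound of \cite{SZ}, which descends from \cite{KV0,D2}; we give a short direct proof. The absorption of a small multiple of the maximal function of $\|u(t)\|_5^5$ also occurs in \cite{SZ,CH,LX}. Controlling the kinetic error by the potential term over a range of radii is an idea of \cite[\S11]{CKSTT}. In four dimensions, interaction Morawetz estimates truncated only in space were used in \cite{D2,DMMZ}. The exponential profile is part of the convex weight of \cite{SZ}, which also exploits its slow variation. What we believe to be new is the scheme (1)--(3). A Morrey bound for the whole solution makes the frequency truncation unnecessary in three dimensions, and the elementary bound (3) replaces the analysis of cascades.

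We quote only the standard facts listed in Section \ref{str-sec}, together with textbook real analysis. No result of \cite{CKSTT}, \cite{KV} or \cite{SZ} is assumed, nor is any profile decomposition.

Section \ref{cons-sec} derives the two consequences of the local conservation laws that we need, and Section \ref{str-sec} reviews the local theory. Section \ref{over-sec} reduces Theorem \ref{main} to five propositions. The two that construct the minimal counterexample are proved in Sections \ref{comp-sec} and \ref{scale-sec}. The three that exclude it are proved in Sections \ref{five-sec}--\ref{mor-sec}. Section \ref{rem-sec} contains some closing comments.

\subsection{Notation}

We write $A\lesssim B$ for $A\le CB$. From Section \ref{over-sec} on, implicit constants may depend on the critical energy and on the fixed minimal counterexample. They never depend on time, on frequency, or on the parameters $\eta,\delta,R,T$. Dependence on a parameter is displayed, as in $C(\eta)$.

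The norm of $L^p(\R^3)$ is $\|\cdot\|_p$, and $\dot H^1$ is the space of $g\in L^6$ with $\|g\|_{\dot H^1}:=\|\nabla g\|_2<\infty$. Repeated indices are summed. The free propagator is
\begin{equation}\label{kernel}
e^{it\Delta}g(x)=(4\pi it)^{-3/2}\int e^{i|x-y|^2/4t}g(y)\,dy.
\end{equation}
Thus $\|e^{it\Delta}g\|_\infty\lesssim|t|^{-3/2}\|g\|_1$. By interpolation and density,
\begin{equation}\label{decay}
\|e^{it\Delta}g\|_6\to0\quad\text{as }|t|\to\infty,\qquad\text{for each }g\in\dot H^1.
\end{equation}
An equation $iu_t+\Delta u=G$ is always understood through Duhamel's formula
\begin{equation}\label{duhamel}
u(t)=e^{i(t-t_0)\Delta}u(t_0)-i\int_{t_0}^te^{i(t-s)\Delta}G(s)\,ds.
\end{equation}

The letters $N,N'$ range over $2^\Z$. Fix a smooth radial $\varphi$ with $0\le\varphi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $P_{\le N}$ be the Fourier multiplier with symbol $\varphi(\xi/N)$. We put $g_{\le N}:=P_{\le N}g$, $g_N:=g_{\le N}-g_{\le N/2}$ and $P_{>N}:=1-P_{\le N}$. The operators $P_{\le N}$ are uniformly bounded on every $L^p$, and Bernstein's inequalities give
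\begin{equation}\label{bern}
\|g_N\|_2+\|P_{>N}g\|_2\lesssim N^{-1}\|\nabla g\|_2,\qquad\|g_{\le N}\|_\infty\lesssim N^{1/2}\|g\|_6.
\end{equation}

\section{Local conservation laws}\label{cons-sec}

In this section $u$ is a solution of \eqref{nls} with energy $E$ on a compact interval $I$. We carry out the computations for solutions that lie in every $H^k$. The resulting inequalities are stable under convergence in $C(I;\dot H^1)$, so they extend to all solutions by the approximation described after Lemma \ref{stab}.

The densities $\rho:=|u|^2$ and $p_j:=\Im(\bar u\,\partial_ju)$ obey
\begin{align}
\partial_t\rho&=-2\,\partial_kp_k,\label{mass-law}\\
\partial_tp_j&=-\partial_k\Big(2\Re(\partial_j\bar u\,\partial_ku)-\tfrac12\partial_j\partial_k\rho+\tfrac23\delta_{jk}|u|^6\Big).\label{mom-law}
\end{align}
The first law limits the speed at which mass can leave a ball, as in \cite{B,G}.

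\begin{lemma}[Local mass]\label{local-mass}
For all $t,t'\in I$, $x\in\R^3$ and $R>0$,
\[
\|u(t')\|_{L^2(B(x,R))}\le\|u(t)\|_{L^2(B(x,2R))}+CE^{1/2}\,\frac{|t-t'|}R.
\]
\end{lemma}

\begin{proof}
Let $0\le\chi\le1$ equal $1$ on $B(x,R)$, vanish outside $B(x,2R)$, and satisfy $|\nabla\chi|\lesssim1/R$. By \eqref{mass-law},
\[
\Big|\frac d{dt}\|\chi u\|_2^2\Big|=4\Big|\int\chi\,\nabla\chi\cdot p\,dx\Big|\lesssim R^{-1}E^{1/2}\|\chi u\|_2.
\]
Hence $t\mapsto\|\chi u(t)\|_2$ has Lipschitz constant $O(E^{1/2}/R)$.
\end{proof}

For $R>0$ we define two averages of the mass density:
\begin{equation}\label{VW}
V_R(t,x):=\int\frac{e^{-|x-y|/R}}{|x-y|}\,\rho(t,y)\,dy,\qquad
W_R(t,x):=\int\frac{e^{-|x-y|/R}}R\,\rho(t,y)\,dy.
\end{equation}
Both kernels lie in $L^{3/2}$. So $V_R$ and $W_R$ are bounded, and depend continuously in $L^\infty_x$ on $u(t)\in L^6$. Note that
\begin{equation}\label{RdR}
W_R=R\,\partial_RV_R.
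\end{equation}

\begin{lemma}[Interaction Morawetz inequality]\label{interaction}
For every $R>0$,
\[
\int_I\int|u|^6\,V_R\,dx\,dt\lesssim E^2R^3+\int_I\int\big(|\nabla u|^2+|u|^6\big)W_R\,dx\,dt.
\]
\end{lemma}

\begin{proof}
We use the identity of \cite{CKSTT0} in the bilinear form of Planchon and Vega \cite{PV}. Let $a(x):=-Re^{-|x|/R}$, and write $r=|x|$, $\theta=x/|x|$. The first and second derivatives of $a$ are the integrable functions
\begin{equation}\label{hess}
a_j=\theta_je^{-r/R},\qquad a_{jk}=\frac{e^{-r/R}}r(\delta_{jk}-\theta_j\theta_k)-\frac{e^{-r/R}}R\,\theta_j\theta_k.
\end{equation}
Set
\[
M(t):=\iint a_j(x-y)\,p_j(t,x)\,\rho(t,y)\,dx\,dy.
\]
By the inequalities of Young and Sobolev, $|M|\le\|\nabla a\|_1\|p\|_{3/2}\|\rho\|_3\lesssim E^2R^3$. We differentiate using \eqref{mass-law} and \eqref{mom-law}, and integrate by parts:
\begin{align*}
M'={}&\iint a_{jk}(x-y)\Big[2\Re(\partial_j\bar u\,\partial_ku)(x)\,\rho(y)+\tfrac12\partial_j\rho(x)\,\partial_k\rho(y)-2p_j(x)p_k(y)\Big]dx\,dy\\
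&+\tfrac23\iint\Delta a(x-y)\,|u(x)|^6\rho(y)\,dx\,dy.
\end{align*}
Put $Z(x,y):=\bar u(y)\nabla u(x)+u(x)\nabla\bar u(y)$. Since $\bar u\nabla u=\frac12\nabla\rho+ip$, and $a_{jk}$ is even and symmetric, expanding the product shows that the first integral equals $\iint a_{jk}(x-y)Z_j\overline{Z_k}\,dx\,dy$. By \eqref{hess} this is at least
\[
-\iint\frac{e^{-|x-y|/R}}R\,|Z|^2\,dx\,dy\ge-4\int|\nabla u|^2W_R\,dx.
\]
Since $\Delta a=(2/r-1/R)e^{-r/R}$, we conclude that
\[
M'\ge\tfrac43\int|u|^6V_R\,dx-\int\big(4|\nabla u|^2+\tfrac23|u|^6\big)W_R\,dx.
\]
Integration over $I$ finishes the proof.
\end{proof}

\section{Review of the linear and local theory}\label{str-sec}

\subsection{Standard inequalities}

Call $(q,r)$ admissible if $2\le q\le\infty$ and $\frac2q+\frac3r=\frac32$. We use the following results.

\emph{Strichartz estimates} (see \cite{KT}). If $iv_t+\Delta v=G$ on an interval containing $t_0$, and $(q,r)$ and $(\tilde q,\tilde r)$ are admissible, then
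\begin{equation}\label{strichartz}
\|v\|_{L^q_tL^r_x}\lesssim\|v(t_0)\|_2+\|G\|_{L^{\tilde q'}_tL^{\tilde r'}_x}.
\end{equation}

\emph{Local smoothing} \cite{CS,S,V}. For every ball $B$,
\begin{equation}\label{smoothing}
\big\||\nabla|^{1/2}e^{it\Delta}g\big\|_{L^2(\R\times B)}\le C(B)\|g\|_2.
\end{equation}

\emph{Refined Sobolev inequality} \cite{GMO}. For $g\in\dot H^1$,
\begin{equation}\label{refined}
\|g\|_6\lesssim\|\nabla g\|_2^{1/3}\Big(\sup_NN^{-1/2}\|g_N\|_\infty\Big)^{2/3}.
\end{equation}

\emph{Brezis--Lieb lemma} \cite{BL}. If $g_n$ is bounded in $L^6$ and $g_n\to g$ almost everywhere, then $\|g_n\|_6^6=\|g\|_6^6+\|g_n-g\|_6^6+o(1)$.

\emph{Maximal theorem.} For $f\ge0$ on $\R$, let $\HL f(t)$ be the supremum of the averages of $f$ over compact intervals containing $t$. Then $\HL$ is bounded on $L^2(\R)$. Moreover, if $\kappa\ge0$ is nonincreasing on $(0,\infty)$, then
\begin{equation}\label{majorant}
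\int_0^\infty\kappa(s)f(t\pm s)\,ds\le\|\kappa\|_{L^1}\,\HL f(t).
\end{equation}

\subsection{Local well-posedness and perturbations}

We work in the space $X(I)$ of functions in $L^5_tL^{30}_x(I\times\R^3)$ with finite norm
\[
\|v\|_{X(I)}:=\|\nabla v\|_{L^5_tL^{30/11}_x(I\times\R^3)}.
\]
Sobolev embedding gives $\|v\|_{L^5_tL^{30}_x}\lesssim\|v\|_X$. The pair $(5,30/11)$ is admissible, so
\begin{equation}\label{X-lin}
\|v\|_{X}+\|v\|_{L^\infty_t\dot H^1_x}\lesssim\|v(t_0)\|_{\dot H^1}+\|iv_t+\Delta v\|_{L^1_t\dot H^1_x}.
\end{equation}
The product rule and H\"older's inequality, with $\frac{11}{30}+\frac4{30}=\frac12$, give
\begin{equation}\label{X-quint}
\|v_1\cdots v_5\|_{L^1_t\dot H^1_x}\lesssim\prod_{j=1}^5\|v_j\|_X,\qquad
\|F(v)\|_{L^1_t\dot H^1_x}\lesssim\|v\|_{L^5_tL^{30}_x}^4\|v\|_X.
\end{equation}

By a \emph{solution} we mean a function $u\in C(I;\dot H^1)$ that satisfies \eqref{nls} and lies in $X(J)$ for every compact $J\subset I$. The contraction argument based on \eqref{X-lin} and \eqref{X-quint} gives the usual local theory (see \cite{CW} and \cite[Chapter 3]{T}):
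\begin{itemize}
\item Every $\phi\in\dot H^1$ is the value at time $0$ of a unique maximal solution, whose lifespan is open.
\item The $X$ norm of this solution is infinite near any finite endpoint of the lifespan.
\item If $\|\phi\|_{\dot H^1}$ is small, the solution is global and $\|u\|_{X(\R)}\lesssim\|\phi\|_{\dot H^1}$.
\item Energy is conserved, and membership in $H^k$ persists throughout the lifespan.
\end{itemize}
We also need the standard perturbation lemma, which in this norm has a short proof.

\begin{lemma}[Perturbations]\label{stab}
Let $I\ni0$ be an interval. Suppose that $\tilde u\in C(I;\dot H^1)$ satisfies $i\tilde u_t+\Delta\tilde u=F(\tilde u)+e$ and $\|\tilde u\|_{X(I)}\le A$. Let $\phi\in\dot H^1$, and suppose that
\[
\eps:=\|e^{it\Delta}(\phi-\tilde u(0))\|_{X(I)}+\|e\|_{L^1_t\dot H^1_x(I\times\R^3)}
\]
is sufficiently small in terms of $A$. Then the solution $u$ with $u(0)=\phi$ exists on $I$, and
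\[
\|u-\tilde u\|_{X(I)}\le C(A)\eps,\qquad\sup_{t\in I}\|u(t)-\tilde u(t)\|_{\dot H^1}\le\|\phi-\tilde u(0)\|_{\dot H^1}+C(A)\eps.
\]
\end{lemma}

\begin{proof}
We treat $t\ge0$. Cut $I\cap[0,\infty)$ at times $0=t_0<t_1<\cdots$ into $O(1+A^5)$ intervals, on each of which the $X$ norm of $\tilde u$ is at most a small absolute constant $c$. Let $y(t):=\|u-\tilde u\|_{X([0,t])}$. If $t$ lies in the interval starting at $t_j$ and in the lifespan of $u$, then \eqref{X-quint} gives
\begin{equation}\label{Fdiff}
\|F(u)-F(\tilde u)\|_{L^1([0,t];\dot H^1)}\lesssim A^4y(t_j)+c^4y(t)+y(t)^5.
\end{equation}
By \eqref{duhamel} and \eqref{X-lin}, and after absorbing the middle term,
\[
y(t)\lesssim\eps+A^4y(t_j)+y(t)^5.
\]
Since $y$ is continuous, induction on $j$ gives $y\le C(A)\eps$ when $\eps$ is small. So $u$ extends to all of $I\cap[0,\infty)$. The $\dot H^1$ bound follows from \eqref{Fdiff} and \eqref{duhamel}.
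\end{proof}

In particular, suppose $\phi_n\to u(0)$ in $\dot H^1$, and let $I\ni0$ be a compact interval in the lifespan of $u$. Then the solutions with data $\phi_n$ exist on $I$ for large $n$ and converge to $u$ in $C(I;\dot H^1)$. Taking $\phi_n$ Schwartz gives the approximation used in Section \ref{cons-sec}.

For uniqueness in the larger class we repeat the known argument recorded in \cite[\S16]{CKSTT}.

\begin{lemma}[Uniqueness]\label{unique}
Let $u$ be a solution on $I$. If $v\in C(I;\dot H^1)$ satisfies \eqref{nls} and agrees with $u$ at one time, then $v=u$.
\end{lemma}

\begin{proof}
Let $z:=v-u$, and let $J\subset I$ be a short interval around a time at which $z$ vanishes. We have $|F(v)-F(u)|\lesssim|z|^5+|u|^4|z|$. We place these two contributions in $L^2_tL^{6/5}_x$ and $L^1_tL^2_x$ respectively. Then \eqref{strichartz} gives, on $J$,
\[
\|z\|_{L^2_tL^6_x}\lesssim\big(\|z\|^4_{L^\infty_tL^6_x}+\|u\|^4_{L^8_tL^{12}_x}\big)\|z\|_{L^2_tL^6_x}.
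\]
The left side is finite because $z\in C^0_tL^6_x$. Also $u\in L^8_tL^{12}_x$, by interpolation between $L^5_tL^{30}_x$ and $L^\infty_tL^6_x$. The factor in parentheses is therefore small when $J$ is short, and $z=0$ on $J$. So the set of times at which $z$ vanishes is both open and closed.
\end{proof}

\section{Overview of the proof}\label{over-sec}

\subsection{Zeroth stage: The critical energy}

Let $\Lambda(E)$ be the supremum of $\|u\|_{X(I)}$ over all intervals $I$ and all solutions $u$ on $I$ with energy at most $E$. It suffices to prove that $\Lambda(E)<\infty$ for every $E$. Indeed, every maximal solution is then global, and
\[
\|u\|_{L^{10}_{t,x}}^2\le\|u\|_{L^5_tL^{30}_x}\|u\|_{L^\infty_tL^6_x}\lesssim\Lambda(E)E^{1/2}.
\]
By \eqref{X-quint} we have $F(u)\in L^1(\R;\dot H^1)$, so $e^{-it\Delta}u(t)$ converges in $\dot H^1$ as $t\to\pm\infty$. Together with Lemma \ref{unique}, this is Theorem \ref{main}.

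The function $\Lambda$ is nondecreasing, and is finite for small $E$. We assume from now on, for the sake of contradiction, that
\[
E_{crit}:=\sup\{E:\Lambda(E)<\infty\}
\]
is finite. For $\phi\in\dot H^1$, let $S_+(\phi)$ and $S_-(\phi)$ be the $X$ norms of the maximal solution with data $\phi$ on the positive and negative parts of its lifespan.

\begin{definition}
The set of \emph{minimal blowup data} is
\[
\K:=\{\phi\in\dot H^1:\ E(\phi)\le E_{crit},\ S_+(\phi)=S_-(\phi)=\infty\}.
\]
\end{definition}

This set does not contain $0$. It is invariant under the flow and under the symmetries \eqref{sym}.

\subsection{First stage: A compact solution with bounded length scale}

The results of this stage are known in substance \cite{KM,KV0}. We prove them to keep the paper self-contained.

\begin{proposition}[Compactness]\label{compact}
Suppose that $\limsup E(\phi_n)\le E_{crit}$, and that $S_+(\phi_n)$ and $S_-(\phi_n)$ both tend to infinity (the value $\infty$ being allowed). Then, after a symmetry \eqref{sym} is applied to each $\phi_n$, a subsequence converges in $\dot H^1$ to an element of $\K$.
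\end{proposition}

The proof is in Section \ref{comp-sec}. Since $\Lambda(E_{crit}+1/n)=\infty$, there are solutions of energy at most $E_{crit}+1/n$ whose $X$ norm on some compact interval exceeds $2n$. Evaluating each at a time that divides this norm evenly gives a sequence as in the proposition. Hence $\K$ is not empty.

For nonzero $\phi\in\dot H^1$, define the \emph{length scale} $\lambda(\phi)$ as the unique $\lambda>0$ with
\[
\|e^{\lambda^2\Delta}\phi\|_{\dot H^1}=\tfrac12\|\phi\|_{\dot H^1}.
\]
The left side is jointly continuous and strictly decreasing in $\lambda$, so $\lambda(\phi)$ depends continuously on $\phi$. The symmetry \eqref{sym} divides $\lambda(\phi)$ by $\mu$. We also choose a \emph{centre} $x(\phi)$ at which the function $x\mapsto\int_{B(x,\lambda(\phi))}|\phi|^2$ is largest. This function is continuous and vanishes at infinity, so such a point exists.

\begin{corollary}[Localization]\label{local}
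There is $c>0$, and for each $\eta>0$ there is $C(\eta)\ge1$, with the following properties. For every $\phi\in\K$, writing $\lambda=\lambda(\phi)$, the solution with data $\phi$ exists for $|t|\le c\lambda^2$, and
\begin{gather}
\int_{B(x(\phi),\lambda)}|\phi|^2\,dx\gtrsim\lambda^2,\qquad\int_{B(x(\phi),\lambda)}|\phi|^6\,dx\gtrsim1,\label{core}\\
\int_{|x-x(\phi)|\ge C(\eta)\lambda}|\nabla\phi|^2\,dx\le\eta,\label{tail}\\
\|\nabla\phi_{\le N}\|_2+N\|\phi_N\|_2\le\eta\quad\text{if }N\le\frac1{C(\eta)\lambda},\label{low}\\
\|e^{is\Delta}\phi\|_6\le\eta\quad\text{if }|s|\ge C(\eta)\lambda^2.\label{disperse}
\end{gather}
\end{corollary}

\begin{proof}
By symmetry it suffices to consider the set $\K_0$ of those $\phi\in\K$ that have $\lambda(\phi)=1$ and admit $0$ as a centre. We claim that $\K_0$ is compact.

Let $\phi_n\in\K_0$. By Proposition \ref{compact}, along a subsequence $\mu_n^{1/2}\phi_n(y_n+\mu_n\cdot)\to\psi\in\K$ for some $\mu_n$ and $y_n$. Then $1/\mu_n\to\lambda(\psi)\in(0,\infty)$, so we may take $\mu_n=1$. The functions $x\mapsto\int_{B(y_n+x,1)}|\phi_n|^2$ are largest at $x=-y_n$, and they converge uniformly to a nonzero function that vanishes at infinity. Hence $y_n$ is bounded, and a subsequence of $\phi_n$ converges. The conditions defining $\K_0$ pass to the limit, which proves the claim.

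The integrals in \eqref{core} are continuous and positive on $\K_0$, so they are bounded below. For a single $\phi$, the other assertions follow from dominated convergence, \eqref{decay} and local existence. They are uniform on $\K_0$ by compactness and, for the lifespan, Lemma \ref{stab}.
\end{proof}

For a solution with values in $\K$ we abbreviate $\lambda(t):=\lambda(u(t))$ and $x(t):=x(u(t))$. The function $\lambda(t)$ is continuous. The centre will only be used at one time at once, so we need no regularity for it.

\begin{proposition}[Bounded length scale]\label{bounded}
There is a global solution $u$ such that $u(t)\in\K$ and $\lambda(t)\le1$ for all $t\in\R$.
\end{proposition}

The proof is in Section \ref{scale-sec}. We fix this solution for the rest of the present section and for Sections \ref{five-sec}--\ref{mor-sec}. By \eqref{disperse}, $\|e^{is\Delta}u(t-s)\|_6\to0$ as $s\to\pm\infty$. Sending $t_0\to\mp\infty$ in \eqref{duhamel} therefore gives the reduced Duhamel formulae (compare \cite{TVZ})
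\begin{equation}\label{reduced}
u(t)=-i\int_0^\infty e^{is\Delta}F(u(t-s))\,ds=i\int_0^\infty e^{-i\tau\Delta}F(u(t+\tau))\,d\tau.
\end{equation}
The integrands are locally integrable with values in $\dot H^1$, and the improper integrals converge in $L^6$.

\subsection{Second stage: Control of the mass in balls}

To apply the dispersive estimate in \eqref{reduced} we need $F(u)\in L^1_x$, which is slightly more decay than the energy provides.

\begin{proposition}[$L^5_x$ bound]\label{five}
The function $f(t):=\|F(u(t))\|_1=\|u(t)\|_5^5$ is bounded on $\R$.
\end{proposition}

This is proved in Section \ref{five-sec}. We do not yet know that any of $f^2$, $m$, $\lambda$ is integrable. We therefore measure a function $g\ge0$ of time by
\[
[g]_T:=\sup_{|I|=T}\int_Ig(t)\,dt,
\]
where $I$ ranges over intervals of length $T$. This is finite whenever $g$ is bounded. The functions $f$ and $m$ (see \eqref{m-def}) are lower semicontinuous, and hence measurable.

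\begin{proposition}[Morrey bound]\label{morrey}
We have $[m]_T\lesssim[\lambda]_T$, uniformly in $T>0$.
\end{proposition}

This is proved in Section \ref{morrey-sec}, by pairing the two formulae in \eqref{reduced}.

\subsection{Third stage: The Morawetz estimate and the contradiction}

The Morrey bound is exactly what is needed to handle the term $W_R$ in Lemma \ref{interaction}. In Section \ref{mor-sec} we deduce the following.

\begin{proposition}[Integrability of the length scale]\label{morawetz}
We have $[\lambda]_T\lesssim1$, uniformly in $T>0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Letting $T\to\infty$ in Propositions \ref{morrey} and \ref{morawetz}, we obtain
\begin{equation}\label{m-int}
\int_\R m(t)\,dt<\infty.
\end{equation}
On the other hand, $c_0:=\|u(0)\|_{L^2(B(x(0),1))}$ is positive. Apply Lemma \ref{local-mass} with $t'=0$ and $R=C_0(1+|t|)$, where $C_0\ge1$ is large in terms of $c_0$. This gives $\|u(t)\|_{L^2(B(x(0),2R))}\ge c_0/2$. Hence
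\[
m(t)\ge\frac{c_0^2}{8C_0(1+|t|)}\qquad\text{for all }t\in\R,
\]
which contradicts \eqref{m-int}. Therefore $E_{crit}=\infty$.
\end{proof}

It remains to prove the five propositions.

\section{Loss of compactness $\implies$ spacetime bounded}\label{comp-sec}

In this section we prove Proposition \ref{compact}, passing to subsequences without comment. Following Bourgain \cite{B}, we remove one bubble from $\phi_n$ and apply the definition of $E_{crit}$ to what remains. The use of local smoothing to separate the two parts follows Keraani \cite{K1}.

\subsection{Finding a bubble}

Let $g_n:=e^{it\Delta}\phi_n$. By \eqref{strichartz} and Sobolev embedding, $g_n$ is bounded in $X(\R)$ and in $L^{9/2}_tL^{54}_x$; for the latter we use the admissible pair $(9/2,54/19)$. H\"older's inequality gives
\[
\|g_n\|_{L^5_tL^{30}_x}\le\|g_n\|_{L^{9/2}_tL^{54}_x}^{9/10}\,\|g_n\|_{L^\infty_tL^6_x}^{1/10}.
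\]
If the last factor tended to zero, then $F(g_n)\to0$ in $L^1_t\dot H^1_x$ by \eqref{X-quint}. Lemma \ref{stab} with $\tilde u=g_n$ would then bound $S_\pm(\phi_n)$. So there are times $t_n$ with $\|g_n(t_n)\|_6\gtrsim1$.

By \eqref{refined}, after applying symmetries we may assume that $|(e^{it_n\Delta}\phi_n)_N(0)|\gtrsim1$ for $N=1$. Hence
\[
e^{it_n\Delta}\phi_n\rightharpoonup\psi\ne0\qquad\text{weakly in }\dot H^1.
\]
We may also assume that $t_n$ converges in $[-\infty,\infty]$.

\subsection{The bubble is not at a distant time}

Suppose that $t_n\to+\infty$, and put $r_n:=\phi_n-e^{-it_n\Delta}\psi$. Weak convergence gives
\[
\|\nabla r_n\|_2^2=\|\nabla\phi_n\|_2^2-\|\nabla\psi\|_2^2+o(1),
\]
and \eqref{decay} gives $\|r_n\|_6=\|\phi_n\|_6+o(1)$. Thus $\limsup E(r_n)<E_{crit}$. For large $n$, the solutions $w_n$ with data $r_n$ are therefore global and bounded in $X(\R)$. Moreover,
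\[
\|e^{it\Delta}(\phi_n-r_n)\|_{X((-\infty,0])}=\|e^{it\Delta}\psi\|_{X((-\infty,-t_n])}\to0.
\]
Lemma \ref{stab} with $\tilde u=w_n$ now bounds $S_-(\phi_n)$, contrary to hypothesis. In the same way, $t_n\to-\infty$ would bound $S_+(\phi_n)$.

So $t_n$ has a finite limit $t_*$, and $\phi_n\rightharpoonup\phi:=e^{-it_*\Delta}\psi\ne0$.

\subsection{The bubble carries all the energy}

Now put $r_n:=\phi_n-\phi$. By Rellich's theorem, $r_n\to0$ in $L^2_{loc}$ and almost everywhere. The Brezis--Lieb lemma gives
\[
E(\phi_n)=E(\phi)+E(r_n)+o(1).
\]
Suppose that $E(r_n)$ stays bounded away from zero. Then $E(\phi)$ and $\limsup E(r_n)$ are both less than $E_{crit}$. For large $n$, the solutions $v$ and $w_n$ with data $\phi$ and $r_n$ are therefore global and bounded in $X(\R)$. We claim that
\begin{equation}\label{decouple}
e_n:=F(v)+F(w_n)-F(v+w_n)\to0\quad\text{in }L^1(\R;\dot H^1).
\end{equation}

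We first show that
\begin{equation}\label{w-loc}
w_n\to0\quad\text{and}\quad\nabla w_n\to0\quad\text{in }L^2(Q)
\end{equation}
for every bounded cylinder $Q=J\times B$. By Lemma \ref{local-mass},
\[
\limsup_{n\to\infty}\|w_n(t)\|_{L^2(B(0,R))}\lesssim|t|/R.
\]
The left side is nondecreasing in $R$, so it vanishes. Thus for each $t$ we have $w_n(t)\to0$ in $L^2_{loc}$, and hence also weakly in $L^6$. By bounded convergence, $w_n\to0$ in $L^2(Q)$, and $\nabla P_{\le N}w_n\to0$ in $L^2(Q)$ for each fixed $N$. For the high frequencies, \eqref{duhamel}, \eqref{smoothing} and Minkowski's inequality give
\[
\|\nabla P_{>N}w_n\|_{L^2(Q)}\le C(B)N^{-1/2}\big(\|r_n\|_{\dot H^1}+\|F(w_n)\|_{L^1_t\dot H^1_x}\big).
\]
The expression in parentheses is bounded in $n$, by \eqref{X-quint}. This proves \eqref{w-loc}. Since $w_n$ and $\nabla w_n$ are bounded in $L^{30/11}(Q)$ and $\frac52<\frac{30}{11}$, the convergence also holds in $L^{5/2}(Q)$.

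The error $e_n$ is a sum of quintic monomials, each containing both a factor $v$ or $\bar v$ and a factor $w_n$ or $\bar w_n$. By \eqref{X-quint} and the density of test functions in $X(\R)$, it suffices to prove \eqref{decouple} with $v$ replaced by a smooth function supported in some cylinder $Q$. In that case
\[
|\nabla e_n|\le C(v)\,1_Q\,(1+|w_n|^3)(|w_n|+|\nabla w_n|),
\]
and so
\[
\|\nabla e_n\|_{L^1_tL^2_x}\le C(v)\,\big\|1+|w_n|^3\big\|_{L^{5/3}_tL^{10}_x(Q)}\,\big\||w_n|+|\nabla w_n|\big\|_{L^{5/2}(Q)}\to0.
\]
Here the first norm on the right is bounded because $w_n$ is bounded in $L^5_tL^{30}_x$. This proves \eqref{decouple}.

Lemma \ref{stab} with $\tilde u=v+w_n$ now bounds $S_\pm(\phi_n)$, a contradiction. Hence $\phi_n\to\phi$ in $\dot H^1$ along a subsequence, and $E(\phi)\le E_{crit}$. Finally, if $S_+(\phi)$ or $S_-(\phi)$ were finite, Lemma \ref{stab} would bound the corresponding quantity for $\phi_n$. So $\phi\in\K$. \qed

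\section{Bounding the length scale}\label{scale-sec}

In this section we prove Proposition \ref{bounded}. Let $u$ be any maximal solution with values in $\K$. Local conservation of mass, which was used in \cite{KM} to exclude blowup in finite time, shows that $\lambda(t)^2$ cannot change at a linear rate.

\begin{lemma}\label{slow}
For every $\delta>0$ and all $t,t'$ in the lifespan of $u$,
\[
\lambda(t')^2\le C(\delta)\lambda(t)^2+\delta|t-t'|.
\]
\end{lemma}

\begin{proof}
Write $\lambda=\lambda(t)$ and $\lambda'=\lambda(t')$, and let $0<\eta<1$. Split $u(t)$ at the largest frequency $N$ allowed in \eqref{low}. The low frequencies have $L^6$ norm $O(\eta)$. By \eqref{bern}, the high frequencies have $L^2$ norm $O(C(\eta)\lambda)$. So for every ball of radius $2R$,
\[
\|u(t)\|_{L^2(B(x,2R))}\lesssim\eta R+C(\eta)\lambda.
\]
Take $x=x(t')$ and $R=\eta^{-1/2}\lambda'$. Then \eqref{core} at time $t'$ and Lemma \ref{local-mass} give
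\[
\lambda'\lesssim\eta^{1/2}\lambda'+C(\eta)\lambda+\eta^{1/2}|t-t'|/\lambda'.
\]
For small $\eta$ we absorb the first term. Multiplying by $\lambda'$ and using Young's inequality, we get $(\lambda')^2\lesssim C(\eta)^2\lambda^2+\eta^{1/2}|t-t'|$. It remains to take $\eta$ small in terms of $\delta$.
\end{proof}

Suppose the lifespan had a finite endpoint $T_*$. By Corollary \ref{local}, $c\lambda(t)^2\le|T_*-t|$. Letting $t\to T_*$ and then $\delta\to0$ in Lemma \ref{slow} would give $\lambda(t')=0$, which is absurd. So every solution with data in $\K$ is global.

By Lemma \ref{slow}, $\lambda(t)^2=o(|t|)$ as $|t|\to\infty$. For each $n$, the continuous function $\lambda(t)^2-|t|/n$ therefore attains its maximum at some time $t_n$. It follows that
\[
\lambda(t)^2\le\lambda(t_n)^2+|t-t_n|/n\qquad\text{for all }t\in\R.
\]
The rescaled solutions
\[
u^{(n)}(t,x):=\lambda(t_n)^{1/2}\,u\big(t_n+\lambda(t_n)^2t,\ x(t_n)+\lambda(t_n)x\big)
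\]
thus satisfy $\lambda(u^{(n)}(t))^2\le1+|t|/n$. Their initial data lie in the compact set $\K_0$ from the proof of Corollary \ref{local}, so a subsequence of them converges to some $\phi\in\K$. The solution $u^*$ with data $\phi$ is global and has values in $\K$. By Lemma \ref{stab}, $u^{(n)}(t)\to u^*(t)$ in $\dot H^1$ for every $t$. Hence $\lambda(u^*(t))\le1$ for every $t$. \qed

\section{Local mass: The $L^5_x$ bound}\label{five-sec}

In this section we prove Proposition \ref{five}. Let
\[
h(N):=\sup_{t\in\R}\|u_{\le N}(t)\|_\infty.
\]
By \eqref{bern}, $h(N)\lesssim N^{1/2}$. We shall improve this at low frequencies to
\begin{equation}\label{h-goal}
h(N)\lesssim N^{3/4}.
\end{equation}
This suffices. Indeed, we have
\begin{equation}\label{L5}
\|u_N\|_5^5\le\|u_N\|_2^2\,\|u_N\|_\infty^3.
\end{equation}
By \eqref{bern} and \eqref{h-goal}, the right side is $O(\min(N^{1/4},N^{-1/2}))$, and so $\sum_N\|u_N(t)\|_5\lesssim1$.

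To prove \eqref{h-goal}, expand the nonlinearity in a telescoping series, convergent in $L^{6/5}$ at each time:
\[
F(u)=\sum_{N'}G^{N'},\qquad G^{N'}:=F(u_{\le N'})-F(u_{\le N'/2}).
\]
We have $|G^{N'}|\lesssim|u_{N'}|(|u_{\le N'}|+|u_{\le N'/2}|)^4$, and $u_{\le N'/2}=P_{\le N'/2}u_{\le N'}$. Placing one of the last four factors in $L^\infty$ and three in $L^6$, we get
\[
\|G^{N'}(t)\|_1\lesssim\|u_{N'}(t)\|_2\,h(N').
\]
The Fourier transform of $P_{\le N}G^{N'}$ is supported where $|\xi|\le10\min(N,N')$. Bernstein's inequality and the dispersive estimate therefore give
\[
\|e^{is\Delta}P_{\le N}G^{N'}\|_\infty\lesssim\min\big(\min(N,N')^3,\ |s|^{-3/2}\big)\,\|G^{N'}\|_1.
\]
The first factor on the right has integral $3\min(N,N')$ over $s>0$. Applying $P_{\le N}$ to the first formula in \eqref{reduced}, we conclude that
\begin{equation}\label{recur}
h(N)\lesssim\sum_{N'}\min\Big(1,\frac N{N'}\Big)\,\eps(N')\,h(N'),\qquad\eps(N'):=N'\sup_t\|u_{N'}(t)\|_2.
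\end{equation}
We always have $\eps(N')\lesssim1$. Since $\lambda(t)\le1$, \eqref{low} gives $\eps(N')\le\eta$ for $N'\le1/C(\eta)$.

For $\delta>0$ let $\omega(N):=N^{3/4}+\delta N^{1/2}$. Then $A:=\sup_Nh(N)/\omega(N)$ is finite. Both exponents lie strictly between $0$ and $1$, so
\[
\sum_{N'}\min(1,N/N')\,\omega(N')\lesssim\omega(N)
\]
uniformly in $\delta$. For $N'\le1/C(\eta)$ we have $\eps(N')h(N')\le\eta A\,\omega(N')$. For the remaining $N'$ we have $\eps(N')h(N')\lesssim(N')^{1/2}\le C(\eta)^{1/4}\omega(N')$. Thus \eqref{recur} yields
\[
A\lesssim\eta A+C(\eta)^{1/4}.
\]
Fixing $\eta$ small, we find that $A\lesssim1$ uniformly in $\delta$. Letting $\delta\to0$ gives \eqref{h-goal}. \qed

\section{Local mass: Pairing the two Duhamel formulae}\label{morrey-sec}

In this section we prove Proposition \ref{morrey}. We bound $m$ in terms of $f$, and then $f$ in terms of $\lambda$ and a small multiple of $m$. The first step is the computation of \cite[\S14]{CKSTT} and \cite[\S3]{KV}. Thanks to Proposition \ref{five}, it applies here to the whole solution and leaves no remainder.

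\begin{lemma}\label{double}
For every $t$ we have $m(t)\lesssim(\HL f(t))^2$. In particular, $m$ is bounded.
\end{lemma}

\begin{proof}
We use only \eqref{reduced}. Both that formula and the claim are invariant under \eqref{sym} and under time translation. So it suffices to show that
\[
\int e^{-|x|^2/4}|u(0,x)|^2\,dx\lesssim(\HL f(0))^2.
\]
We write $|u|^2=u\bar u$, and use the first formula in \eqref{reduced} for $u$ and the second for $\bar u$. This is legitimate because the integrals converge in $L^6$ and the Gaussian lies in $L^{3/2}$. By \eqref{kernel}, the left side is then bounded by a constant times
\[
\int_0^\infty\!\!\int_0^\infty k(s,\tau)\,f(-s)\,f(\tau)\,ds\,d\tau,
\]
where
\[
k(s,\tau):=(s\tau)^{-3/2}\sup_{y,z\in\R^3}\Big|\int\exp\Big(-\frac{|x|^2}4+\frac{i|x-y|^2}{4s}+\frac{i|x-z|^2}{4\tau}\Big)dx\Big|.
\]
Up to a unimodular factor, the inner integral is
\[
\int e^{-\alpha|x|^2+i\xi\cdot x}\,dx=(\pi/\alpha)^{3/2}e^{-|\xi|^2/4\alpha},\qquad\alpha=\tfrac14\Big(1-\frac is-\frac i\tau\Big),
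\]
for some $\xi\in\R^3$. Since $\Re(1/\alpha)>0$, its modulus is $O(|\alpha|^{-3/2})$. Therefore
\[
k(s,\tau)\lesssim\big((s\tau)^2+(s+\tau)^2\big)^{-3/4}\lesssim\kappa(s)\kappa(\tau),\qquad\kappa(s):=\big(s(1+s)\big)^{-3/4}.
\]
In the last step we used
\[
s(1+s)\,\tau(1+\tau)=s\tau+s\tau(s+\tau)+(s\tau)^2\le2\big((s\tau)^2+(s+\tau)^2\big).
\]
The function $\kappa$ is decreasing and integrable on $(0,\infty)$. Two applications of \eqref{majorant} finish the proof.
\end{proof}

\begin{lemma}\label{f-by-m}
For every $t$ and every $\eta>0$ we have $f(t)^2\lesssim\eta^4m(t)+C(\eta)\lambda(t)$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, the average of $|u(t)|$ over any ball of radius $R$ is $O(m^{1/2}/R)$. The kernel defining $u_N$ is $O(N^3(1+N|x|)^{-10})$, so
\[
\|u_N\|_\infty\lesssim\min(Nm^{1/2},N^{1/2}).
\]
Let $N_0:=1/(C(\eta)\lambda)$. From \eqref{L5}, \eqref{low} and \eqref{bern} we obtain
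\[
\|u_N\|_5^5\lesssim
\begin{cases}
\eta^2\min(Nm^{3/2},N^{-1/2})&\text{if }N\le N_0,\\
N^{-1/2}&\text{if }N>N_0.
\end{cases}
\]
We take fifth roots and sum. The first bound decays geometrically away from $N=1/m$. Hence $\|u\|_5\lesssim\eta^{2/5}m^{1/10}+N_0^{-1/10}$, and the claim follows on raising this to the tenth power.
\end{proof}

Let $I$ be an interval of length $T$, let $3I$ be its concentric triple, and let $t\in I$. An interval of length at most $T$ that contains $t$ lies in $3I$. Over any longer interval, the average of $f^2$ is at most $2[f^2]_T/T$. Hence
\[
(\HL f(t))^2\le\big(\HL(f1_{3I})(t)\big)^2+2[f^2]_T/T.
\]
Integrating over $I$ and using the maximal theorem gives $[(\HL f)^2]_T\lesssim[f^2]_T$. The two lemmas now yield
\[
[m]_T\lesssim[f^2]_T\lesssim\eta^4[m]_T+C(\eta)[\lambda]_T.
\]
Since $m$ is bounded, $[m]_T$ is finite. We fix $\eta$ small and absorb the first term on the right. This proves Proposition \ref{morrey}. \qed

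\section{Interaction Morawetz: A differential inequality in the radius}\label{mor-sec}

In this section we prove Proposition \ref{morawetz}. Fix $T>0$, and choose a compact interval $I$ of length $T$ with
\[
K:=\int_I\lambda(t)\,dt\ge\tfrac12[\lambda]_T.
\]
We must show that $K\lesssim1$. By Proposition \ref{morrey}, $\int_Im\,dt\lesssim K$. Decomposing the integral in \eqref{VW} into shells of width $R$ gives $W_R(t,x)\le\sum_{j\ge1}je^{1-j}\,m(t)$. Therefore
\begin{equation}\label{W-bound}
\int_I\|W_R(t)\|_\infty\,dt\lesssim K\qquad\text{for all }R>0.
\end{equation}

We regard the main term of Lemma \ref{interaction} as a function of the radius:
\[
\Phi(R):=\int_I\int|u|^6\,V_R\,dx\,dt.
\]
It is increasing and continuously differentiable. By \eqref{RdR} and \eqref{W-bound},
\begin{equation}\label{Phi'}
R\Phi'(R)=\int_I\int|u|^6\,W_R\,dx\,dt\lesssim K.
\end{equation}
For a lower bound, restrict both $x$ and $y$ to $B(x(t),\lambda(t))$. Since $\lambda(t)\le1$, the kernel of $V_1$ is then at least $e^{-2}/(2\lambda(t))$. By \eqref{core},
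\begin{equation}\label{Phi1}
\Phi(1)\gtrsim\int_I\lambda(t)^{-1}\lambda(t)^2\,dt=K.
\end{equation}
Together, \eqref{Phi'} and \eqref{Phi1} show that $\Phi$ grows at most logarithmically:
\begin{equation}\label{log}
\Phi(R)\le(1+C_1\log R)\,\Phi(1)\qquad\text{for }R\ge1.
\end{equation}
We now show that, if $\Phi(1)$ were large, Lemma \ref{interaction} would force $\Phi$ to grow like a power.

Let $R\ge1$ and $\eta>0$, and let $D:=B(x(t),C(\eta)\lambda(t))$. From \eqref{VW} we have $W_R(t,x)\le e^{|x-x'|/R}W_R(t,x')$. Since $\lambda(t)\le1$, this and \eqref{core} give
\[
\sup_DW_R\le e^{2C(\eta)}\inf_DW_R\lesssim e^{2C(\eta)}\int|u|^6\,W_R\,dx.
\]
We use this bound on $D$, and \eqref{tail} outside $D$, to obtain
\[
\int|\nabla u|^2\,W_R\,dx\lesssim e^{2C(\eta)}\int|u|^6\,W_R\,dx+\eta\|W_R(t)\|_\infty.
\]
Inserting this into Lemma \ref{interaction}, and using \eqref{W-bound} and the identity in \eqref{Phi'}, we get
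\[
\Phi(R)\lesssim R^3+e^{2C(\eta)}R\Phi'(R)+\eta K.
\]
By \eqref{Phi1}, $K\lesssim\Phi(R)$. We may therefore fix $\eta$ so small that the last term is absorbed. This gives a constant $\gamma>0$, independent of $T$, such that
\[
\gamma\,\Phi(R)\le R\Phi'(R)+R^3\qquad\text{for all }R\ge1.
\]
Hence $\frac d{dR}\big(R^{-\gamma}\Phi(R)\big)\ge-R^{2-\gamma}\ge-R^2$. Integrating from $1$ to $R$ and using \eqref{log}, we find that
\[
\Phi(1)\le R^{-\gamma}\Phi(R)+R^3\le R^{-\gamma}(1+C_1\log R)\,\Phi(1)+R^3.
\]
Choose $R\ge1$, depending only on $\gamma$ and $C_1$, with $R^{-\gamma}(1+C_1\log R)\le\frac12$. Then $\Phi(1)\le2R^3$, and $K\lesssim1$ by \eqref{Phi1}. This proves Proposition \ref{morawetz} and completes the proof of Theorem \ref{main}. \qed

\section{Remarks}\label{rem-sec}

Sections \ref{scale-sec}--\ref{morrey-sec} use the sign of the nonlinearity only through the $\dot H^1$ bound and the compactness of the solution. The focusing equation has the stationary solution $(1+|x|^2/3)^{-1/2}$, whose mass in $B(0,R)$ is comparable to $R$ for large $R$. So arguments of this kind cannot improve the power of $R$ in \eqref{m-def}. The same power is what Section \ref{mor-sec} requires, since it makes \eqref{W-bound} uniform in $R$. The defocusing sign enters the rigidity argument through the positivity of the term $\int|u|^6V_R$ in Lemma \ref{interaction}.

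Like the proof in \cite{KV}, this one proceeds by compactness. It shows that the constant $C(E)$ in Theorem \ref{main} is finite, as the theorem asserts, but does not compute it. The argument of \cite{CKSTT} gives in addition an explicit, extremely large, bound.

\end{document}
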